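\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sub}{Sub}

\title{Krieger's embedding theorem for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated amenable group, $X$ a $G$-subshift, and $\A$ a finite alphabet. We prove that $X$ embeds in the full shift $\A^G$ if two conditions hold. For every subgroup $H$ of finite index, $X$ has no more points with stabilizer $H$ than $\A^G$ has. For every subgroup $H$ of infinite index, the $H$-fixed points of $X$ have entropy less than $\log|\A|$ on $G/H$. Both conditions are necessary, except that the second inequality may be an equality. For $G=\Z$ this is Krieger's theorem for full shifts. Earlier extensions required $G$ to be abelian or the action on $X$ to be free. The main new tool is a construction of almost invariant clopen partitions that places no restriction on stabilizers.
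\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a question that goes back to Krieger \cite{Krieger}: when can a given subshift be recoded over a given finite alphabet? A subshift over a countable group $G$ is a closed shift-invariant subset $X$ of a full shift $\B^G$. To recode $X$ over $\A$ is to find an \emph{embedding}, that is, a continuous equivariant injection $X\to\A^G$. For $G=\Z$, Krieger proved that $X$ is conjugate to a proper subshift of $\A^{\Z}$ exactly when $h(X)<\log|\A|$ and, for every $n$, $X$ has no more points of least period $n$ than $\A^{\Z}$ has. His theorem also covers mixing shifts of finite type as targets.

The proof rests on the Marker Lemma \cite{Boyle,Krieger}, which cuts a point into aperiodic and nearly periodic stretches. McGoff and Pavlov \cite{MP} extended that lemma to all countable groups. They used it to show that, over any amenable group, the entropies of intermediate subshift factors are dense in the largest possible interval. Periodicity does little harm in their problem, because a factor map may erase the nearly periodic parts of a point at a small cost in entropy. An embedding has to keep those parts, and it has to respect every period exactly.

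Accordingly, the known extensions of Krieger's theorem either exclude periods or restrict the group. Lightwood \cite{Lightwood} treated aperiodic $\Z^2$-subshifts. Bland \cite{Bland} treated free subshifts over amenable groups with the comparison property, and Glasner and Liu \cite{GL} have recently proved that all amenable groups have this property. Meyerovitch \cite{Mey} solved the problem for arbitrary subshifts over countable abelian groups. To our knowledge, no embedding theorem of this kind has been available for general subshifts over nonabelian amenable groups.

Here we prove such a theorem for every finitely generated amenable group. For a subgroup $H\le G$, let $X^H$ be the set of points of $X$ fixed by $H$. These points are configurations on the Schreier graph $G/H$. If $H$ has finite index, let $q_H(X)$ be the number of points of $X$ whose stabilizer is exactly $H$. If $H$ has infinite index, let $h_H(X)$ be the exponential growth rate of the number of patterns of $X^H$ on F{\o}lner subsets of $G/H$ (Definition~\ref{Def:Entropy}). When $H$ is normal and $X^H$ is nonempty, this is the topological entropy of $X^H$ as a $G/H$-subshift.

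\begin{thm}\label{Thm:Embedding}
Let $G$ be an infinite finitely generated amenable group, $X$ a $G$-subshift, and $\A$ a finite alphabet. Suppose that
\begin{enumerate}
\item $q_H(X)\le q_H(\A^G)$ for every subgroup $H$ of finite index, and
\item $h_H(X)<\log|\A|$ for every subgroup $H$ of infinite index.
\end{enumerate}
Then $X$ embeds in $\A^G$. Conversely, if $X$ embeds in $\A^G$, then {\rm(1)} holds and $h_H(X)\le\log|\A|$ for every $H$ of infinite index.
\end{thm}

For $G=\Z$, the only subgroup of infinite index is trivial, and (1) and (2) are Krieger's conditions. In general, nontrivial subgroups are needed in (2). For example, take an infinite minimal $\Z$-subshift of entropy greater than $\log2$ and let $\Z^2$ act through its first coordinate. The result has zero entropy and no finite orbits, but it does not embed in $\{0,1\}^{\Z^2}$.

Condition (1) is vacuous when there are no finite orbits, so the following is immediate. It applies in particular to every infinite minimal subshift, free or not.

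\begin{cor}
Let $G$ be as above, let $X$ be a $G$-subshift without finite orbits, and let $h^*=\sup_Hh_H(X)$. The least $k$ such that $X$ embeds in the full shift on $k$ symbols satisfies $e^{h^*}\le k\le\lfloor e^{h^*}\rfloor+1$.
\end{cor}

The difficulty in Theorem~\ref{Thm:Embedding} is that a sliding block code cannot tell a true period from one that fails far away. A finitely generated amenable group may have uncountably many subgroups, and its actions need not have clopen Rokhlin towers. We therefore solve each coding problem for one invariant measure at a time, where true stabilizers are available, and then patch the solutions together. The patching is done by the next theorem, which is the main new ingredient.

\begin{thm}\label{Thm:Partitions}
Let $G$ be as above, acting on a compact metrizable zero-dimensional space $\Omega$, and let $S$ be a finite symmetric generating set. Let $f_1,\dots,f_m$ be locally constant real functions on $\Omega$, let $(\theta_1,\dots,\theta_m)$ be a probability vector, and let $\delta>0$. Then there is a locally constant map $\lambda:\Omega\to\{1,\dots,m\}$ such that, for every invariant probability measure $\mu$ and every $s\in S$,
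\[
\int f_{\lambda(x)}(x)\,d\mu(x)\le\sum_i\theta_i\int f_i\,d\mu+\delta
\]
and $\mu\{x:\lambda(sx)\ne\lambda(x)\}\le\delta$.
\end{thm}

For free actions this follows from the existence of clopen F{\o}lner towers \cite{KS}. Without freeness, we round the constant vector $\theta$ in many small steps. A step can fail at a point only by breaking one of its apparent periods, and this happens a bounded number of times.

We use one recent result as a black box, the comparison theorem of Glasner and Liu (Theorem~\ref{Thm:GL}). The idea of using comparison to store leftover information comes from Downarowicz and Zhang \cite{DZ} and also appears in \cite{Bland}. Theorem~\ref{Thm:Embedding} does not contain the results of \cite{Bland,Mey}. Both allow more general targets and infinitely generated groups, and \cite{Mey} also decides the case of equality in (2), which we leave open.

Section~\ref{Sec:Background} collects notation and preliminary facts, and Section~\ref{Sec:Marker} gives the form of the Marker Lemma that we need. Theorem~\ref{Thm:Partitions} is proved in Section~\ref{Sec:Partitions}. Section~\ref{Sec:Recognizable} constructs markers that can be read from the image of a code, and Section~\ref{Sec:Proof} proves Theorem~\ref{Thm:Embedding}.

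\section{Background and notation}\label{Sec:Background}

\subsection{Amenable groups and Schreier graphs}

Throughout, $G$ is an infinite finitely generated amenable group, and $S$ is a finite symmetric generating set containing the identity $e$. For a nonempty finite set $T\subset G$, put
\[
\beta(T)=\sum_{s\in S}\frac{|Ts\,\triangle\,T|}{|T|}.
\]
By amenability, $\beta(T)$ can be made arbitrarily small.

Let $\cO$ be a transitive $G$-set, such as $G/H$ or an orbit. Joining $v$ to $sv$ for $s\in S$ makes $\cO$ a connected graph. Its ball of radius $r$ about $v$ is $S^rv$, and $|S^rv|\ge\min(r+1,|\cO|)$. For a finite set $C\subset\cO$, write $\partial C=\{v\in C:Sv\not\subset C\}$.

\begin{defn}
A finite set $C\subset\cO$ is \emph{$\epsilon$-F{\o}lner} if $|C|\ge1/\epsilon$ and $|SC\setminus C|\le\epsilon|C|$.
\end{defn}

If $C$ is $\epsilon$-F{\o}lner, then
\begin{equation}\label{Eqn:Thicken}
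|S^rC|\le(1+\epsilon|S^r|)\,|C|.
\end{equation}
If $|\cO|\ge1/\epsilon$ and a nonempty finite set $C\subset\cO$ is not $\epsilon$-F{\o}lner, then
\begin{equation}\label{Eqn:NotFolner}
|C|\le\epsilon^{-1}|S|\,|\partial C|.
\end{equation}
Indeed, $C\neq\cO$, so $\partial C\ne\varnothing$. Either $|C|<1/\epsilon$, or $\epsilon|C|<|SC\setminus C|\le|S||\partial C|$.

The following random partition is an instance of min-wise hashing \cite{BCFM}. Fix $T$. For $v\in\cO$, let
\[
\Pi_v=\bigl\{(u,j):u\in\cO,\ 1\le j\le|\{t\in T:tv=u\}|\bigr\}.
\]
Give the elements of $\cO\times\{1,\dots,|T|\}$ independent uniform labels in $[0,1]$. Let $m(v)$ be the element of $\Pi_v$ with the least label, and let $C(v)=\{v':m(v')=m(v)\}$.

\begin{lemma}\label{Lem:Random}
We have $C(v)\subset T^{-1}Tv$, and the probability that $v\in\partial C(v)$ is at most $\beta(T)$. This event involves only the labels of pairs $(u,j)$ with $u\in TSv$.
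\end{lemma}

\begin{proof}
If $m(v')=m(v)=(u,j)$, then $u\in Tv\cap Tv'$, which gives the inclusion. We have $|\Pi_v|=|T|$ and $|\Pi_v\,\triangle\,\Pi_{sv}|\le|T\,\triangle\,Ts|$. Finally, $m(v)\ne m(sv)$ only if the least label on $\Pi_v\cup\Pi_{sv}$ lies in the symmetric difference.
\end{proof}

The set $\Sub(G)$ of subgroups is a compact subspace of $\{0,1\}^G$. The subgroups of index at most $m$ form a clopen set, since $[G:H]>m$ exactly when the ball of radius $m$ about the trivial coset has more than $m$ points.

\subsection{Topological and symbolic dynamics}

A \emph{system} is a nonempty compact metrizable zero-dimensional space $\Omega$ with a left action of $G$ by homeomorphisms. Let $\M(\Omega)$ be its compact convex set of invariant probability measures. For a clopen set $U$, put
\[
\capa(U)=\sup_{\mu\in\M(\Omega)}\mu(U),\qquad \inte_rU=\{x:S^rx\subset U\}.
\]
If every orbit meets $U$, then every orbit has at least $1/\capa(U)$ points. Since $G$ is amenable, invariant measures lift through factor maps. Hence taking preimages under a factor map preserves $\capa$.

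The shift action on $\B^G$ is $(gx)(h)=x(hg)$, so that $x(g)=(gx)(e)$. A \emph{subshift} is a nonempty closed invariant subset of a full shift. If $c$ is a function on a system, the \emph{$c$-itinerary} of $x$ is $c^G(x)=(c(gx))_{g\in G}$. When $c$ is locally constant with values in $\A$, the map $c^G$ into $\A^G$ is continuous and equivariant. If $\varphi$ is an embedding of a subshift, then by compactness there is $r$ such that $\varphi(x)|_{S^r}$ determines $x(e)$.

\subsection{Entropy}

Let $X\subset\B^G$ be a subshift. A point of $X^H$ is constant on left cosets of $H$, so it is a function on $G/H$. For a finite set $C\subset G/H$, let $\cN_X(H,C)$ be the number of restrictions to $C$ of points of $X^H$. Write $\log^+t=\log\max(t,1)$.

\begin{defn}\label{Def:Entropy}
For a subgroup $H$ and $\epsilon>0$, let
\[
h_H(X,\epsilon)=\sup\left\{\frac{\log^+\cN_X(H,C)}{|C|}:C\subset G/H\text{ is $\epsilon$-F{\o}lner}\right\},
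\]
where $\sup\varnothing=0$. If $H$ has infinite index, let $h_H(X)=\lim_{\epsilon\to0}h_H(X,\epsilon)$.
\end{defn}

The limit is monotone, and by \eqref{Eqn:Thicken} it does not depend on $S$. For normal $H$, it agrees with topological entropy by \cite{OW}.

\begin{lemma}\label{Lem:Necessary}
If $X$ embeds in $\A^G$, then $q_H(X)\le q_H(\A^G)$ for $H$ of finite index, and $h_H(X)\le\log|\A|$ for $H$ of infinite index.
\end{lemma}

\begin{proof}
An embedding $\varphi$ preserves stabilizers, which gives the first statement. If $\varphi(x)|_{S^r}$ determines $x(e)$, then $\cN_X(H,C)\le|\A|^{|S^rC|}$. Now apply \eqref{Eqn:Thicken}.
\end{proof}

\subsection{Periodic patterns}

Say that $x$ is \emph{$H$-periodic on} $K\subset G$ if $x(g)=x(g')$ whenever $g,g'\in K$ and $gH=g'H$.

\begin{lemma}\label{Lem:Compact}
Let $J\subset G$ be finite and $H_0\le G$. There is $k$ with $SJ\subset S^k$ and the following property. If $H\cap S^{2k}=H_0\cap S^{2k}$ and $x\in X$ is $H$-periodic on $S^k$, then $x$ agrees on $J$ with a point of $X^{H_0}$.
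\end{lemma}

\begin{proof}
Such an $x$ is $H_0$-periodic on $S^k$. The compact sets of points of $X$ that are $H_0$-periodic on $S^k$ decrease to $X^{H_0}$. Their restrictions to $J$ therefore stabilize at the restriction of $X^{H_0}$.
\end{proof}

In particular, $H\mapsto\cN_X(H,JH/H)$ is upper semicontinuous on $\Sub(G)$, and $H\mapsto h_H(X,\epsilon)$ is Borel. We next show that hypothesis (2) of Theorem~\ref{Thm:Embedding} holds uniformly, even for subgroups of large finite index.

\begin{lemma}\label{Lem:Uniform}
Suppose that $h_H(X)<t$ for every subgroup $H$ of infinite index. Then there are $t_1\in[0,t)$ and $\epsilon>0$ such that $\cN_X(H,C)\le e^{t_1|C|}$ for every subgroup $H$ and every $\epsilon$-F{\o}lner set $C\subset G/H$.
\end{lemma}

\begin{proof}
Otherwise there are subgroups $H_k$ and $(1/k)$-F{\o}lner sets $C_k\subset G/H_k$ with $\log\cN_X(H_k,C_k)>(t-1/k)|C_k|$. Let $\zeta_k$ be the law of the stabilizer of a uniformly chosen point of $C_k$. After passing to a subsequence, $\zeta_k$ converges weakly to some $\zeta$. Since $[G:H_k]\to\infty$, the measure $\zeta$ is carried by subgroups of infinite index. By monotone convergence, we may fix $\epsilon>0$ with
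\[
\int h_H(X,\epsilon)\,d\zeta(H)<t.
\]

Fix a nonempty finite set $T$, put $J=T^{-1}T$, and form the random partition of Lemma~\ref{Lem:Random} on $G/H$. Let $\Psi(v)=\log^+\cN_X(H,C(v))/|C(v)|$ if $C(v)$ is $\epsilon$-F{\o}lner, and let $\Psi(v)=0$ otherwise. The expectation of $\Psi(v)$ depends only on $\Stab(v)$. Call it $\psi(\Stab(v))$. Then $0\le\psi(H)\le h_H(X,\epsilon)$. Moreover, $\psi$ is upper semicontinuous. Indeed, the law of the class of the trivial coset, and whether that class is $\epsilon$-F{\o}lner, depend only on the intersection of $H$ with a fixed finite set, and the pattern counts are upper semicontinuous.

In $G/H_k$, the classes that meet $C_k$ cover $C_k$ and lie in $JC_k$. For $k\ge1/\epsilon$, inequality \eqref{Eqn:NotFolner} gives
\[
\log\cN_X(H_k,C_k)\le\sum_{v\in JC_k}\Bigl(\Psi(v)+\epsilon^{-1}|S|\log|\B|\cdot\1_{\{v\in\partial C(v)\}}\Bigr).
\]
Take expectations, divide by $|C_k|$, and let $k\to\infty$. Since $|JC_k|/|C_k|\to1$, we obtain
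\[
t\le\int h_H(X,\epsilon)\,d\zeta(H)+\epsilon^{-1}|S|\,\beta(T)\log|\B|.
\]
This is false when $\beta(T)$ is small enough.
\end{proof}

\subsection{Comparison}

The following is \cite[Theorem A(i)]{GL}, applied to the elements of the clopen type semigroup represented by $\ell$ and $U$. It assumes neither freeness nor minimality.

\begin{thm}[\cite{GL}]\label{Thm:GL}
Let $Z$ be a system, $\ell:Z\to\{0,1,2,\dots\}$ a locally constant function, and $U\subset Z$ a clopen set. Suppose that $\int\ell\,d\nu<\nu(U)$ for all $\nu\in\M(Z)$. Then there are locally constant maps $g_i:\{\ell\ge i\}\to G$, for $i\ge1$, such that $(z,i)\mapsto g_i(z)z$ is an injection of $\{(z,i):1\le i\le\ell(z)\}$ into $U$.
\end{thm}

\section{Marker Lemma}\label{Sec:Marker}

We use the greedy construction of \cite{Boyle,Krieger,MP}, but we let the set of disjoint translates depend on the marker.

\begin{lemma}\label{Lem:Marker}
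Let $W$ be an open invariant subset of a system, and suppose that every orbit in $W$ has at least $n$ points. Then there is a set $E\subset W$ with $S^{2n}E=W$, together with a partition of $E$ into relatively clopen subsets $E_T$ of $W$, indexed by the $n$-element sets $T\subset S^n$, such that the sets $tE_T$ with $t\in T$ are pairwise disjoint as $(T,t)$ varies.
\end{lemma}

\begin{proof}
Each $x\in W$ has at least $n$ points in $S^nx$. So $W$ can be partitioned into countably many compact open sets $U_j$, each with an $n$-element set $T_j\subset S^n$ for which the sets $tU_j$, $t\in T_j$, are pairwise disjoint. Define
\[
E_j=U_j\setminus S^{2n}(E_1\cup\dots\cup E_{j-1}).
\]
Let $E=\bigcup_jE_j$, and let $E_T$ be the union of those $E_j$ with $T_j=T$. These sets are clopen in $W$, and $S^{2n}E=W$. Translates of one $E_j$ by distinct elements of $T_j$ are disjoint by the choice of $U_j$. If $i<j$, then $S^nE_i\cap S^nE_j=\varnothing$ by construction.
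\end{proof}

\begin{cor}\label{Cor:Guards}
If every orbit of a system $Z$ has at least $n\ge2$ points, then there are disjoint clopen sets $\Gamma_0,\Gamma_1$ with $S^{3n}\Gamma_i=Z$ and $\capa(\Gamma_i)\le1/n$.
\end{cor}

\begin{proof}
Lemma~\ref{Lem:Marker} gives $n\,\nu(E)\le1$ for all $\nu\in\M(Z)$. Choose distinct $t_{T,0},t_{T,1}$ in each $T$, and put $\Gamma_i=\bigcup_Tt_{T,i}E_T$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Partitions}}\label{Sec:Partitions}

Most of the work lies in the case of two labels. The signs in the following proof are chosen by the method of conditional expectations \cite{AS}.

\begin{prop}\label{Prop:Rounding}
Let $f$ be a locally constant function on a system $\Omega$, and let $\theta\in[0,1]$ and $\delta>0$. Then there is a clopen set $A$ such that, for all $\mu\in\M(\Omega)$ and $s\in S$,
\[
\int_Af\,d\mu\le\theta\int f\,d\mu+\delta\qquad\text{and}\qquad\mu(A\,\triangle\,sA)\le\delta.
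\]
\end{prop}

\begin{proof}
We may assume that $|f|\le1$ and $\delta\le1$. For a locally constant function $u$ and constants $a,b\ge0$, put
\[
\cE(u)=\sum_{s\in S}(u\circ s-u)^2,\qquad
\Phi_{a,b}(u)=\int\bigl(fu+a\,u(1-u)+b\,\cE(u)\bigr)\,d\mu.
\]
All of our choices will be independent of $\mu$. By invariance of $\mu$ and symmetry of $S$,
\begin{equation}\label{Eqn:Quadratic}
\Phi_{a,b}(v+\Delta)=\Phi_{a,b}(v)+\int D_v\,\Delta\,d\mu+\int\bigl(b\,\cE(\Delta)-a\Delta^2\bigr)\,d\mu,
\end{equation}
where $D_v=f+a(1-2v)+4b\sum_{s\in S}(v-v\circ s)$. The function $D_v$ is locally constant and does not depend on $\mu$.

\medskip\noindent\emph{One step.} Suppose that we are given $a,b$, a nonempty finite set $T\subset G$, a number $0<\eta\le|T|^{-1/2}$, a locally constant function $u:\Omega\to[0,1]$, and a finite clopen partition $\cP$. Write $w=u(1-u)$. For $P\in\cP$, put
\[
n_P(x)=|\{t\in T:tx\in P\}|,\qquad\phi_P=\sqrt{n_P/|T|}.
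\]
Since $(\sqrt p-\sqrt q)^2\le|p-q|$, we have
\begin{equation}\label{Eqn:Bumps}
\sum_P\phi_P^2=1\qquad\text{and}\qquad\sum_P\cE(\phi_P)\le\beta(T).
\end{equation}
Let $\chi_P=(|T|\,n_P)^{-1/2}$ where $n_P>0$, and let $\chi_P=0$ elsewhere. Given a locally constant function $\sigma:\Omega\to\{-1,1\}$, set
\[
\xi_P(x)=\chi_P(x)\sum_{t\in T}\sigma(tx)\1_P(tx).
\]
Then $|\xi_P|\le\phi_P$, and $\xi_P$ depends only on $\sigma|_P$.

We choose $\sigma$ on the atoms of $\cP$ one after another. On reaching $P$, let $v=u+\eta w\sum_{P'}\xi_{P'}$, where $P'$ runs over the earlier atoms. For every invariant $\mu$,
\[
\int D_v\,w\,\xi_P\,d\mu=\int_P\sigma(x)\sum_{t\in T}(D_v\,w\,\chi_P)(t^{-1}x)\,d\mu(x).
\]
Choose $\sigma$ on $P$ so that the integrand on the right is nowhere positive. When all atoms have been treated, put
\[
u'=u+\eta w\sum_P\xi_P.
\]
At each point at most $|T|$ of the $\phi_P$ are nonzero, so $|\sum_P\xi_P|\le|T|^{1/2}$. Hence $u'$ takes values in $[0,1]$. Applying \eqref{Eqn:Quadratic} once for each atom gives
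\[
\Phi_{a,b}(u')\le\Phi_{a,b}(u)+\eta^2\int\sum_P\bigl(b\,\cE(w\xi_P)-a\,w^2\xi_P^2\bigr)\,d\mu.
\]

Call $x$ \emph{stable} if any two points of $TSx$ that lie in the same atom of $\cP$ have the same sign $\sigma$. Let $Y$ be the set of unstable points. If $x$ is stable, then for each $P$ there is one sign $\sigma_P$ with $\xi_P(sx)=\sigma_P\phi_P(sx)$ for all $s\in S$. Using \eqref{Eqn:Bumps} and $|w\circ s-w|\le|u\circ s-u|$, we find that at a stable point
\[
\sum_P\xi_P^2=1\qquad\text{and}\qquad\sum_P\cE(w\xi_P)\le2\cE(u)+2\beta(T).
\]
At every point, $\sum_P\cE(w\xi_P)\le|S|$, because $w\le1/4$. Therefore
\begin{equation}\label{Eqn:Step}
\begin{split}
\Phi_{a,b}(u')\le\Phi_{a,b}(u)&+\eta^2\int\bigl(2b\,\cE(u)-a\,w^2\bigr)\,d\mu\\
&+\eta^2\bigl(2b\,\beta(T)+(a+b|S|)\,\mu(Y)\bigr).
\end{split}
\end{equation}

\medskip\noindent\emph{Iteration.} Let $M,\tau>0$ and $K\in\mathbb N$ be parameters, and put
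\[
\eta^2=\tau/K,\qquad a_k=M(k/K)^2,\qquad b_k=M(1+2\eta^2)^{K-k}.
\]
Start with $u_0\equiv\theta$ and the trivial partition $\cP_0$. For $0\le k<K$, perform one step on $(u_k,\cP_k)$ with weights $(a_{k+1},b_{k+1})$. This produces $u_{k+1}$, a sign function $\sigma_k$, and an unstable set $Y_k$. Let $\cP_{k+1}$ be the refinement of $\cP_k$ by the level sets of $\sigma_k$.

For each $x$, the partition $\cP_k$ induces a partition of the finite set $TSx$, and this induced partition is strictly refined whenever $x\in Y_k$. Thus each $x$ lies in at most $|TS|$ of the sets $Y_k$, and so
\begin{equation}\label{Eqn:Unstable}
\sum_k\mu(Y_k)\le|TS|\qquad\text{for every }\mu.
\end{equation}
We have $(1+2\eta^2)b_{k+1}=b_k\le Me^{2\tau}$. Also, for every real $w$,
\[
(a_{k+1}-a_k)w-\eta^2a_{k+1}w^2\le\frac{(a_{k+1}-a_k)^2}{4\eta^2a_{k+1}}\le\frac{M}{\tau K}.
\]
Hence \eqref{Eqn:Step} yields
\[
\begin{split}
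\Phi_{a_{k+1},b_{k+1}}(u_{k+1})\le{}&\Phi_{a_k,b_k}(u_k)+\frac{M}{\tau K}\\
&+\frac{\tau Me^{2\tau}}{K}\bigl(2\beta(T)+(1+|S|)\mu(Y_k)\bigr).
\end{split}
\]
Sum over $k$, use \eqref{Eqn:Unstable}, and note that $\Phi_{a_0,b_0}(u_0)=\theta\int f\,d\mu$. We get
\[
\Phi_{M,M}(u_K)\le\theta\int f\,d\mu+\frac M\tau+\tau Me^{2\tau}\Bigl(2\beta(T)+\frac{(1+|S|)|TS|}{K}\Bigr).
\]
Given $M$, choose $\tau$, then $T$, and then $K\ge\tau|T|$, so that the error terms total at most $\delta/2$. The function $u=u_K$ then satisfies
\[
\int fu\,d\mu\le\theta\int f\,d\mu+\frac\delta2,\qquad\int\bigl(u(1-u)+\cE(u)\bigr)\,d\mu\le\frac3M.
\]
Let $A=\{u>1/2\}$. Since $|\1_A-u|\le2u(1-u)$, we have $\int|\1_A-u|\,d\mu\le6/M$, and hence $\mu(A\,\triangle\,sA)\le12/M+\sqrt{3/M}$. Both conclusions follow if $M$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Partitions}]
We use induction on $m$, and we may assume that $\theta_1<1$. Obtain $\lambda'$ for $f_2,\dots,f_m$ with weights $\theta_i/(1-\theta_1)$ and error $\delta/2$, and let $f'(x)=f_{\lambda'(x)}(x)$. Apply Proposition~\ref{Prop:Rounding} to $f_1-f'$, $\theta_1$ and $\delta/2$. Put $\lambda=1$ on the resulting set $A$, and $\lambda=\lambda'$ elsewhere. Then
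\[
\begin{split}
\int f_{\lambda(x)}(x)\,d\mu&=\int f'\,d\mu+\int_A(f_1-f')\,d\mu\\
&\le\theta_1\int f_1\,d\mu+(1-\theta_1)\int f'\,d\mu+\frac\delta2.
\end{split}
\]
The two required estimates follow from those for $\lambda'$ and $A$.
\end{proof}

We will use the theorem in the following form.

\begin{cor}\label{Cor:Patch}
Let $\mathcal F$ be a family of locally constant functions on a system $\Omega$. Suppose that for each $\mu\in\M(\Omega)$, some $f\in\mathcal F$ has $\int f\,d\mu<t$. Then there are $f_1,\dots,f_m\in\mathcal F$ with the following property. For every finite $K\subset G$ and $\delta>0$, there is a locally constant $\lambda:\Omega\to\{1,\dots,m\}$ such that $\int f_{\lambda(x)}(x)\,d\mu<t$ for all $\mu\in\M(\Omega)$, and
\[
\capa\{x:\lambda\text{ is not constant on }Kx\}<\delta.
\]
\end{cor}

\begin{proof}
By compactness of $\M(\Omega)$, there are $f_1,\dots,f_m\in\mathcal F$ such that the compact convex set $\{(\int f_i\,d\mu)_i:\mu\in\M(\Omega)\}$ is disjoint from $[t,\infty)^m$. A separating hyperplane gives a probability vector $\theta$ with $\max_\mu\sum_i\theta_i\int f_i\,d\mu<t$. Choose $r$ with $K\subset S^r$. Apply Theorem~\ref{Thm:Partitions} with an error smaller than both the gap in this inequality and $\delta/(|S^r||S|)$.
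\end{proof}

\section{Recognizable markers}\label{Sec:Recognizable}

To use the pattern counts on $G/H$, a decoder must know which group elements lead to the same site. We first construct a sparse set whose itinerary reveals this almost everywhere. We then show how to write that set into a code so that it can be read back.

\begin{lemma}\label{Lem:Separate}
Let $\rho\ge1$, $L=2\rho+1$ and $\delta>0$, and let $F\subset G$ be a finite set containing $e$. There is $N$ with the following property. If every orbit of a subshift $\Omega$ has at least $N$ points, then there are clopen sets $Q,Q^*\subset\Omega$ such that
\begin{enumerate}
\item $Q\subset S^L\inte_\rho Q$;
\item if $\omega\notin Q^*$, $g\in F$ and $\omega(g)\ne\omega(e)$, then $\omega$ and $g\omega$ have different $\1_Q$-itineraries;
\item $\capa(Q\cup Q^*)<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given clopen sets $M,M'$ and an integer $R\geq1$, put
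\[
Q=S^\rho M\cup(M'\cap S^LM).
\]
Let $Q^*$ be the set of $\omega$ for which some $g\in F$ satisfies $\omega(g)\ne\omega(e)$ and $\1_Q(h\omega)=\1_Q(hg\omega)$ for all $h\in S^R$. Both sets are clopen, and (1) and (2) hold. It remains to choose $(M,M',R)$ so that (3) holds.

Choose $p\in(0,1)$ with $p|S^L|<\delta/8$, and put $c=p(1-p)^{|S^\rho|}/4$. Choose $l\geq1$ with $|F|(1-c)^l<\delta/8$, and take $N>4l|S^{2L}|$.

For any $\omega\in\Omega$ and $g\in F$, there are $h_1,\dots,h_l\in G$ such that the sets $S^L\{h_j\omega,h_jg\omega\}$ are pairwise disjoint. To see this, choose the $h_j$ in turn. At each stage, the excluded elements lie in at most $4l|S^{2L}|$ left cosets of $\Stab(\omega)$ and $\Stab(g\omega)$. A left-invariant mean gives each such coset mass at most $1/N$, so they do not cover $G$.

Fix $\mu\in\M(\Omega)$. Choose $R$, and then a finite clopen partition, so that the following holds for all $\omega$ outside a set of measure $\delta/4$. For every $g\in F$ the elements $h_j$ can be taken in $S^R$, and distinct points of $S^{R+L}F\omega$ lie in distinct atoms. Put each atom into $M$ with probability $p$ and into $M'$ with probability $1/2$, all independently.

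Let $\omega$ be nonexceptional and suppose that $\omega(g)\ne\omega(e)$. Then $u=h_j\omega$ and $u'=h_jg\omega$ are distinct. There is a point $v\in S^Lu\setminus S^\rho u'$. Indeed, we may take $v=u$ if $u\notin S^\rho u'$, and otherwise we take any point at distance exactly $L$ from $u$. With probability at least $c$, we have
\[
v\in M,\qquad S^\rho u'\cap M=\varnothing,\qquad u\in M',\qquad u'\notin M'.
\]
In that event $u\in Q$ and $u'\notin Q$. These events are independent for different $j$, so $\omega\in Q^*$ with probability less than $\delta/8$. Every point lies in $Q$ with probability at most $p|S^L|<\delta/8$. Hence some outcome has $\mu(Q\cup Q^*)<\delta/2$.

Now apply Corollary~\ref{Cor:Patch} to the functions $\1_{Q\cup Q^*}$, with $t=\delta/2$. We obtain finitely many triples $(M_i,M_i',R_i)$. Let $R=\max_iR_i$, and take $\lambda$ for the set $K=S^{R+L}F$ and the tolerance $\delta/2$. Let $M$ and $M'$ agree with $M_i$ and $M_i'$ on $\{\lambda=i\}$. If $\lambda\equiv i$ on $K\omega$, then $Q$ agrees with $Q_i$ on $S^RF\omega$, so $\1_{Q\cup Q^*}(\omega)\le\1_{Q_i\cup Q_i^*}(\omega)$. This proves (3).
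\end{proof}

Suppose now that $\{0,1\}\subset\A$. Let $Q\subset D$ be clopen subsets of a system $\Omega$, with $Q\subset S^L\inte_\rho Q$. Put $V=S^LD$. The \emph{skeleton} is the labeling of $S^2V$ that equals
\[
0\ \text{ on }\ Q\cup(SV\setminus V),\qquad 1\ \text{ on }\ (V\setminus Q)\cup(S^2V\setminus SV).
\]

\begin{lemma}\label{Lem:Visible}
Let $c:\Omega\to\A$ extend the skeleton. Suppose that $c$ takes both values $0$ and $1$ on every ball $S^{\rho-1}\omega$ disjoint from $S^2V$. Then the $c$-itinerary of any point determines its itineraries for the indicator functions of $Q$ and of $\inte_\rho(V\setminus Q)$.
\end{lemma}

\begin{proof}
Suppose that $c$ is constant on $S^\rho\omega$. We first show that $\omega\in V$. If $\omega\in SV\setminus V$, then $\omega$ has a neighbor in $V$. That neighbor is not in $Q$, because $SQ\subset V$, so the two points have different labels. If $\omega\notin SV$, then $S^{\rho-1}\omega$ must meet $S^2V$, and so it contains a point of $S^2V\setminus SV$. That point has a neighbor in $SV\setminus V$, and again two labels in $S^\rho\omega$ differ.

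Thus $\omega\in V$. A path leaving $Q$ meets the label $1$ at once, and a path leaving $V\setminus Q$ meets the label $0$ at once. It follows that $c\equiv0$ on $S^\rho\omega$ exactly when $\omega\in\inte_\rho Q$, and $c\equiv1$ on $S^\rho\omega$ exactly when $\omega\in\inte_\rho(V\setminus Q)$. Finally, $Q\subset S^L\inte_\rho Q\subset V$, so $Q=\{\omega\in S^L\inte_\rho Q:c(\omega)=0\}$. Each of these conditions can be read from the $c$-itinerary.
\end{proof}

\section{Proof of Theorem \ref{Thm:Embedding}}\label{Sec:Proof}

The following proposition handles the case without small orbits. It carries an extra sparse coordinate, which we will use afterwards to remove the small orbits of a general subshift.

\begin{prop}\label{Prop:Main}
Let $X\subset\B^G$ satisfy hypothesis {\rm(2)} of Theorem~\ref{Thm:Embedding}. There is $N$ with the following property. Let $\Omega\subset X\times\{0,1\}^G$ be a subshift, and let $E\subset\Omega$ be the set where the second coordinate equals $1$ at $e$. If every orbit meets $E$ and $\capa(E)\le1/N$, then $\Omega$ embeds in $\A^G$.
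\end{prop}

\begin{proof}
The hypothesis forces $|\A|\ge2$, so we may assume that $\{0,1\}\subset\A$.

\medskip\noindent\emph{Choice of parameters.} By Lemma~\ref{Lem:Uniform}, there are $0<\epsilon\le\gamma\le1/10$ such that
\begin{equation}\label{Eqn:Count}
\cN_X(H,C)\le|\A|^{(1-10\gamma)|C|}
\end{equation}
for all $H$ and all $\epsilon$-F{\o}lner sets $C\subset G/H$. Put $b=\lceil\log_{|\A|}(2|\B|)\rceil$ and $\beta=\gamma\epsilon/(2b|S|)$. Choose $T$ with $\beta(T)\le\beta$, and let $J=T^{-1}T$.

By Lemma~\ref{Lem:Compact} and compactness of $\Sub(G)$, there is a ball $K=S^k\supset SJ$ with the following property.
\begin{itemize}
\item[$(*)$] For every subgroup $H$ there is a subgroup $H_0$ such that $H$ and $H_0$ induce the same partition of $SJ$ into left cosets, and every $x\in X$ that is $H$-periodic on $K$ agrees on $J$ with a point of $X^{H_0}$.
\end{itemize}
Take an integer $n\ge1/\gamma$, and put
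\[
\rho=3n+1,\qquad L=2\rho+1,\qquad\delta_1=\frac{\min(\epsilon,1/n)}{b\,|KJ|},\qquad\delta=\frac{\delta_1}{2|S^{2L+2}|}.
\]
Finally, let $N\ge1/\delta$ be as in Lemma~\ref{Lem:Separate} for $\rho$, $\delta$ and $F=KK^{-1}$. All of these parameters depend only on $X$ and $\A$.

\medskip\noindent\emph{The marker factor.} Let $\Omega$ be as in the statement. Its orbits have at least $N$ points, so Lemma~\ref{Lem:Separate} provides $Q$ and $Q^*$. Put
\[
D=Q\cup Q^*\cup E,\qquad V=S^LD,\qquad Q_1=\inte_\rho(V\setminus Q).
\]
Let $\pi:\Omega\to Z$ be the factor map given by the itinerary of $(\1_Q,\1_{Q_1})$.

If $\omega\in D$ and $S^\rho\omega$ misses $Q$, then $\omega\in Q_1$. Hence $D\subset Q_1\cup S^\rho Q\subset V$. The set $S^{L+2}(Q_1\cup S^\rho Q)$ has the form $\pi^{-1}(Y)$ for a clopen set $Y\subset Z$, and
\[
D\subset S^2V\subset\pi^{-1}(Y)\subset S^{2L+2}D.
\]
Therefore $\capa(Y)\le\delta_1$. Every orbit of $Z$ meets $Y$, since $E\subset D$. So every orbit of $Z$ has at least $\max(n,1/\epsilon)$ points.

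For $z\in Z$ and a finite set $I\subset G$, let $\cN(z,I)=|\{\omega|_I:\pi(\omega)=z\}|$.

\begin{claim}\label{Claim:Fiber}
Suppose that $Kz\cap Y=\varnothing$, that $I\subset J$, that $t\mapsto tz$ is injective on $I$, and that $Iz$ is $\epsilon$-F{\o}lner in $Gz$. Then $\cN(z,I)\le|\A|^{(1-10\gamma)|I|}$.
\end{claim}

\begin{proof}
Let $H=\Stab(z)$ and $\pi(\omega)=z$. Then $K\omega$ misses $D$, so the second coordinate of $\omega$ vanishes on $K$. Suppose that $g,g'\in K$ and $gH=g'H$. Then $g\omega$ and $g'\omega$ have the same $\1_Q$-itinerary. Lemma~\ref{Lem:Separate}(2), applied to $g\omega$ and $g'g^{-1}\in F$, gives $\omega(g)=\omega(g')$. Thus $\omega$ is $H$-periodic on $K$.

Take $H_0$ as in $(*)$. Then $\cN(z,I)\le\cN_X(H_0,IH_0/H_0)$, and $IH_0/H_0$ is an $\epsilon$-F{\o}lner set with $|I|$ elements. Now apply \eqref{Eqn:Count}.
\end{proof}

\medskip\noindent\emph{Descriptions.} A \emph{description} is a finite family of \emph{blocks} $(U_j,I_j)$, where $U_j\subset Z$ is clopen, $I_j\subset G$ is finite, and $Z=\bigcup_jI_jU_j$. Blocks with $U_j=\varnothing$ are discarded. The \emph{length} of a description is the function
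\[
\ell=\sum_j\bigl\lceil\log_{|\A|}\cN_j\bigr\rceil\,\1_{U_j},\qquad\text{where }\cN_j=|\{\omega|_{I_j}:\pi(\omega)\in U_j\}|.
\]
A block of the form $(U,\{e\})$ contributes at most $b\1_U$.

\begin{claim}\label{Claim:OneMeasure}
For each $\nu\in\M(Z)$, there is a description with $\int\ell\,d\nu<1-6\gamma$.
\end{claim}

\begin{proof}
Choose a finite clopen partition $\cP$ of $Z$ such that, for $z$ outside a set of measure $\beta$, distinct points of $TSz$ lie in distinct atoms. Give the elements of $\cP\times\{1,\dots,|T|\}$ independent uniform labels. Run the construction of Lemma~\ref{Lem:Random} on each orbit, giving $(u,j)$ the label of $(\cP(u),j)$ and breaking ties in a Borel way.

For nonexceptional $z$, the probability that $z\in\partial C(z)$ is at most $\beta$. So some choice of labels gives a Borel equivalence relation with finite classes $C(z)\subset Jz$ and
\[
\nu\{z:z\in\partial C(z)\}\le2\beta.
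\]
Choose a Borel set $\Theta$ containing one point of each class. Invariance of $\nu$ gives $\int\psi\,d\nu=\int_\Theta\sum_{z'\in C(z)}\psi(z')\,d\nu(z)$ for bounded Borel functions $\psi$.

Call $z\in\Theta$, and also its class, \emph{good} if $C(z)$ is $\epsilon$-F{\o}lner and $Kz\cap Y=\varnothing$. By \eqref{Eqn:NotFolner}, the classes that are not $\epsilon$-F{\o}lner have total measure at most $2\beta|S|/\epsilon=\gamma/b$. If $Kz$ meets $Y$, then $KJz'$ meets $Y$ for every $z'\in C(z)$. Such classes have total measure at most $|KJ|\delta_1\le\gamma/b$. Thus the good classes cover all but $2\gamma/b$ of $Z$.

Partition the good points of $\Theta$ into Borel sets $\Theta_I$, with $I\subset J$, such that $t\mapsto tz$ maps $I$ bijectively onto $C(z)$ for $z\in\Theta_I$. Then $\sum_I|I|\,\nu(\Theta_I)\le1$. If $\Theta_I\neq\varnothing$, then $|I|\ge1/\epsilon$, and Claim~\ref{Claim:Fiber} gives
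\begin{equation}\label{Eqn:Cost}
\bigl\lceil\log_{|\A|}\cN(z,I)\bigr\rceil\le(1-9\gamma)|I|\qquad\text{for }z\in\Theta_I.
\end{equation}

It remains to replace the sets $\Theta_I$ by clopen sets. Since $\pi$ is a closed map, each $z$ has a clopen neighborhood over which no patterns on $I$ occur except those that occur over $z$. Approximate $\Theta_I$ from inside by a compact set. Cover that set by finitely many such neighborhoods of its points, chosen so that their union has nearly the same measure, and make them disjoint. This gives blocks $(U,I)$ whose pattern counts obey the bound in \eqref{Eqn:Cost}. Cover the rest of $Z$ by one block $(U,\{e\})$. If the approximations are close enough, then
\[
\int\ell\,d\nu<(1-9\gamma)+2\gamma+\gamma.\qedhere
\]
\end{proof}

\begin{claim}\label{Claim:AllMeasures}
There is a description with $\int\ell\,d\nu<1-5\gamma$ for all $\nu\in\M(Z)$.
\end{claim}

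\begin{proof}
Apply Corollary~\ref{Cor:Patch} to the lengths from Claim~\ref{Claim:OneMeasure}. We obtain finitely many descriptions $(U^i_j,I^i_j)_j$, with lengths $\ell_i$. Let $K'$ be a finite set containing $e$ and every $(I^i_j)^{-1}$. Choose $\lambda$ so that $\int\ell_{\lambda(z)}(z)\,d\nu<1-6\gamma$ for all $\nu$, and so that the set
\[
U_*=\{z:\lambda\text{ is not constant on }K'z\}
\]
has $\capa(U_*)<\gamma/b$. The blocks $(U^i_j\cap\{\lambda=i\},I^i_j)$, together with $(U_*,\{e\})$, form a description. Its length at $z$ is at most $\ell_{\lambda(z)}(z)+b\1_{U_*}(z)$.
\end{proof}

\medskip\noindent\emph{The code.} Fix a description as in Claim~\ref{Claim:AllMeasures}. For each block, assign distinct words over $\A$ of length $\lceil\log_{|\A|}\cN_j\rceil$ to its $\cN_j$ patterns. For $\omega\in\Omega$, let $\kappa(\omega)$ be the concatenation of the words assigned to $\omega|_{I_j}$, over those $j$ with $\pi(\omega)\in U_j$. This word is locally constant in $\omega$ and has length $\ell(\pi(\omega))$.

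The point $\pi(\omega)$ and the $\kappa$-itinerary of $\omega$ together determine $\omega$. Indeed, given $g\in G$, there are $j$ and $t\in I_j$ with $t^{-1}g\,\pi(\omega)\in U_j$. Then $\kappa(t^{-1}g\omega)$ records $(t^{-1}g\omega)(t)=\omega(g)$.

Take $\Gamma_0,\Gamma_1\subset Z$ from Corollary~\ref{Cor:Guards}, and let $U=Z\setminus(Y\cup\Gamma_0\cup\Gamma_1)$. For every $\nu\in\M(Z)$,
\[
\nu(U)\ge1-3\gamma>\int\ell\,d\nu.
\]
Let $g_i$ be the maps provided by Theorem~\ref{Thm:GL}. Define $c:\Omega\to\A$ as follows.
\begin{itemize}
\item On $S^2V$, let $c$ be the skeleton.
\item On $\pi^{-1}(\Gamma_i)\setminus S^2V$, let $c=i$, for $i=0,1$.
\item If $z=\pi(\omega)$ and $1\le i\le\ell(z)$, let $c(g_i(z)\omega)$ be the $i$th letter of $\kappa(\omega)$.
\item Elsewhere, let $c=0$.
\end{itemize}
The third rule concerns only points of $\pi^{-1}(U)$, so it does not conflict with the first two. It is unambiguous, because the image $g_i(z)z$ of such a point determines $(z,i)$, and hence determines $\omega$. All the sets involved are clopen, so $c$ is locally constant.

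Since $\rho-1=3n$, every ball $S^{\rho-1}\omega$ meets both $\pi^{-1}(\Gamma_0)$ and $\pi^{-1}(\Gamma_1)$. By Lemma~\ref{Lem:Visible}, $c^G(\omega)$ determines $\pi(\omega)$. It therefore determines where the letters of each word $\kappa(g\omega)$ are written, and so it determines the $\kappa$-itinerary of $\omega$. Hence $c^G$ is injective.
\end{proof}

We now restore the small orbits.

\begin{proof}[Proof of Theorem \ref{Thm:Embedding}]
The converse statement is Lemma~\ref{Lem:Necessary}. Assume (1) and (2), and take $N$ from Proposition~\ref{Prop:Main}. Let $X_0$ be the set of points of $X$ whose orbits have fewer than $N$ points. It is finite, because $G$ has finitely many subgroups of each finite index.

The number of orbits in $X$ isomorphic to a finite $G$-set $G/H$ is $q_H(X)$ divided by the index of $H$ in its normalizer. The same holds in $\A^G$. So (1) gives an equivariant injection $\iota:X_0\to\A^G$. We may assume that $W=X\setminus X_0$ is nonempty.

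Apply Lemma~\ref{Lem:Marker} to $W$ with $n=N$, and call the resulting set $E_W$. The map
\[
\jmath:W\to X\times\{0,1\}^G,\qquad\jmath(x)=\bigl(x,(\1_{E_W})^G(x)\bigr),
\]
is continuous and equivariant. Let $\Omega$ be the closure of its image, and define $E\subset\Omega$ as in Proposition~\ref{Prop:Main}. By density, $S^{2N}E=\Omega$.

To bound $\capa(E)$, form a second closure $\widetilde\Omega$ in which each marker also carries its label $T$ from Lemma~\ref{Lem:Marker}. The clopen sets $tE_T$ remain pairwise disjoint in $\widetilde\Omega$, again by density. So the markers have measure at most $1/N$ for every invariant measure on $\widetilde\Omega$. Since $\widetilde\Omega$ factors onto $\Omega$, we get $\capa(E)\le1/N$.

Proposition~\ref{Prop:Main} now gives an embedding $\varphi:\Omega\to\A^G$. Every orbit of $\varphi(\Omega)$ has at least $N$ points, so $\varphi(\Omega)$ is disjoint from $\iota(X_0)$. Call two configurations \emph{$r$-close} if they agree on $S^r$. By compactness, we may choose $a\geq1$ so that
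\begin{itemize}
\item distinct points of $X_0$ are not $a$-close, nor are distinct points of $\iota(X_0)$;
\item no point of $\varphi(\Omega)$ is $a$-close to a point of $\iota(X_0)$;
\item $\varphi(\omega)|_{S^a}$ determines $\omega(e)$.
\end{itemize}
Let $U$ be the clopen set of points of $X$ that are $8a$-close to a point of $X_0$, and let $U^+=S^{3a}U$. Each $x\in U^+$ is $5a$-close to a unique point $p(x)\in X_0$. Define a locally constant map $c:X\to\A$ by
\[
c(x)=\begin{cases}\iota(p(x))(e),&x\in U^+,\\ \varphi(\jmath(x))(e),&x\notin U^+.\end{cases}
\]
If $x\in U$, then $c^G(x)$ is $3a$-close to $\iota(p(x))$. We need a partial converse.

\begin{claim}\label{Claim:Periodic}
If $q\in X_0$ and $c^G(x)$ is $3a$-close to $\iota(q)$, then $x$ is $4a$-close to $q$.
\end{claim}

\begin{proof}
The ball $S^ax$ meets $U^+$, since otherwise $\varphi(\jmath(x))$ would be $a$-close to $\iota(q)$. So $gx\in U$ for some $g\in S^{4a}$, and $x$ is $4a$-close to $p=g^{-1}p(gx)$.

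Write $g=g_2g_1$ with $g_1,g_2\in S^{2a}$. For $h\in S^a$, we have $hg_1x\in S^{3a}gx\subset U^+$ and $p(hg_1x)=hg_1p$. Hence $c^G(x)(hg_1)=\iota(p)(hg_1)$. Since $hg_1\in S^{3a}$, this symbol also equals $\iota(q)(hg_1)$. Thus $g_1\iota(p)$ and $g_1\iota(q)$ are $a$-close, and so $p=q$.
\end{proof}

Suppose that $c^G(x)=c^G(x')$. If $gx\in U$ for some $g\in S^{4a}$, then Claim~\ref{Claim:Periodic} shows that $gx'$ is $4a$-close to $p(gx)$, as is $gx$. Evaluating at $g^{-1}$ gives $x(e)=x'(e)$. The same conclusion holds if $S^{4a}x'$ meets $U$. In the remaining case, $S^ax$ and $S^ax'$ both miss $U^+$. Then $\varphi(\jmath(x))$ and $\varphi(\jmath(x'))$ are $a$-close, and again $x(e)=x'(e)$.

Applying this argument to all translates gives $x=x'$. Therefore $c^G:X\to\A^G$ is an embedding.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

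\bibitem{Bland} R.~Bland, An embedding theorem for subshifts over amenable groups with the comparison property, \emph{Ergodic Theory Dynam. Systems} 44 (2024).

\bibitem{Boyle} M.~Boyle, Lower entropy factors of sofic systems, \emph{Ergodic Theory Dynam. Systems} 3 (1983), 541--557.

\bibitem{BCFM} A.~Z.~Broder, M.~Charikar, A.~M.~Frieze, and M.~Mitzenmacher, Min-wise independent permutations, \emph{J. Comput. System Sci.} 60 (2000), 630--659.

\bibitem{DZ} T.~Downarowicz and G.~Zhang, Symbolic extensions of amenable group actions and the comparison property, \emph{Mem. Amer. Math. Soc.} 281 (2023).

\bibitem{GL} E.~Glasner and C.~Liu, Comparison and almost finiteness for actions of amenable groups, preprint, arXiv:2609.23702 (2026).

\bibitem{KS} D.~Kerr and G.~Szab\'o, Almost finiteness and the small boundary property, \emph{Comm. Math. Phys.} 374 (2020), 1--31.

\bibitem{Krieger} W.~Krieger, On the subsystems of topological Markov chains, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

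\bibitem{Lightwood} S.~J.~Lightwood, Morphisms from non-periodic $\Z^2$ subshifts I, II, \emph{Ergodic Theory Dynam. Systems} 23 (2003) and 24 (2004).

\bibitem{MP} K.~McGoff and R.~Pavlov, Ubiquity of entropies of intermediate factors, arXiv:2005.05198 (2020).

\bibitem{Mey} T.~Meyerovitch, An embedding theorem for multidimensional subshifts of finite type, \emph{Ergodic Theory Dynam. Systems} 45 (2025).

\bibitem{OW} D.~S.~Ornstein and B.~Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} 48 (1987), 1--141.

\end{thebibliography}

\end{document}
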